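\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{times}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CT}{\operatorname{CT}}

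\begin{document}

\title{Vanishing exponential sums and permutation polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial of degree $r$ over the field of $q=p^m$ elements. For $p$ large in terms of $r$ and $m$, the exponential sum of $f$ over $\F_{q^e}$ is shown to vanish exactly when $f$ permutes $\F_{q^e}$. The bound on $p$ is independent of $e$. In this range, the result answers a question of Wan, gives an explicit solution of the Skolem problem for these sums, and proves Wan's non-vanishing conjecture. With a bound depending on $r$ alone, the conjecture is proved for every field of prime degree over $\F_p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F_q$ with $q=p^m$ elements and a non-trivial additive character $\psi$ of $\F_q$. For $e\geq 1$, write $\Tr_e:\F_{q^e}\to\F_q$ for the trace.

\begin{definition}
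For $f(t)\in\F_q[t]$ of degree $r\geq1$, put
$$S_{q^e}(f):=\sum_{x\in\F_{q^e}}\psi(\Tr_e f(x)).$$
The zero set and the permutation set of $f$ are
$$Z_q(f):=\{e\geq 1 \mid S_{q^e}(f)=0\},\qquad P_q(f):=\{e\geq1\mid f \text{ permutes }\F_{q^e}\}.$$
\end{definition}

Orthogonality gives $P_q(f)\subseteq Z_q(f)$. The vanishing of the sum says only that the absolute trace of $f(x)$ takes all values in $\F_p$ equally often, and the inclusion can be strict \cite[Example 5.6]{Wa1}.

Wan \cite[Theorem 1.2]{Wa1} proved that the higher Kloosterman sum of $f$ over a finite semi-simple algebra is an explicit multiple of $S_q(f)$, up to a square root error. This led him to ask when $S_q(f)$ vanishes, when $Z_q(f)$ is infinite, and whether the emptiness of $Z_q(f)$ can be decided efficiently; see Question 1.6 of \cite{Wa1} and the discussion after it. The last question is a case of the Skolem problem for linear recurrences. He also proposed the following analogue of the Carlitz--Wan conjecture.

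\begin{conjecture}[{\cite[Conjecture 1.7]{Wa1}}]\label{con}
There is a constant $C(r)$ such that $S_q(f)\neq0$ whenever $p>C(r)$ and $(r,q-1)>1$.
\end{conjecture}

The closest earlier results are in \cite{Wa2}. There, non-vanishing is proved when $(r,q-1)>1$ and $p>r^{4m}$. For $S_{q^e}(f)$ with $(r,q^e-1)>1$, it is proved under a bound on $p$ which, for fixed $r$ and $m$, grows polynomially with $e$. For a given $p$, this reaches finitely many extensions. A bound independent of the field is obtained when the monodromy group of $f$ is doubly transitive or contains a transposition. The conjecture for $f\in\F_p[t]$ is announced in \cite[Remark 1.8]{Wa1}, and Song--Xiong \cite{SX} prove it for a proportion $1-1/q$ of all polynomials. Decidability of the general Skolem problem has been announced in recent preprints, for instance \cite{Ba, Kr}, but a decision procedure does not say what $Z_q(f)$ is.

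We determine the whole zero set, with no hypothesis on the monodromy group or on $(r,q-1)$.

\begin{theorem}\label{thm}
For all $r,m\geq1$ there is a constant $C(r,m)$ with the following property. If $p>C(r,m)$, $q=p^m$ and $f(t)\in\F_q[t]$ has degree $r$, then
$$Z_q(f)=P_q(f).$$
That is, for every $e\geq1$, the sum $S_{q^e}(f)$ is zero if and only if $f$ permutes $\F_{q^e}$.
\end{theorem}

Let $D_n(t,a)$ be the Dickson polynomial, defined by $D_n(u+a/u,a)=u^n+(a/u)^n$. Thus $D_n(t,0)=t^n$. It permutes $\F_{q^e}$ if and only if $n$ is prime to $q^e-1$ when $a=0$, and to $q^{2e}-1$ when $a\neq0$. We may take $C(r,m)\geq r^4$. If $f$ permutes some $\F_{q^e}$, then it permutes $\F_q$ and is therefore exceptional \cite{Zi}. An exceptional polynomial of degree less than $p$ is a composition of linear and Dickson polynomials over $\F_q$ \cite{Fr, Mu}. We obtain

\begin{cor}\label{cor1}
Under the hypotheses of Theorem \ref{thm}, the set $Z_q(f)$ is empty unless $f$ is a composition of linear polynomials and polynomials $D_n(t,a)$ over $\F_q$. For such a composition, let $r_0$ and $r_1$ be the products of the degrees of the factors with $a=0$ and with $a\neq0$. Then
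$$Z_q(f)=\{e\geq1\mid (r_0,q^e-1)=(r_1,q^{2e}-1)=1\}.$$
In particular, $S_{q^e}(f)\neq0$ whenever $(r,q^e-1)>1$, and
$$Z_q(f)\neq\emptyset\iff Z_q(f)\text{ is infinite}\iff f\text{ permutes }\F_q.$$
\end{cor}

So in this range the sporadic zeros allowed by the Skolem--Mahler--Lech theorem do not occur, and Kayal's permutation test \cite{Kay} answers all three questions in polynomial time. Also, the main term of the higher Kloosterman sum disappears only for permutation polynomials. Since the residue degrees of a number field are bounded, Fried's solution \cite{Fr} of Schur's conjecture extends to exponential sums as follows.

\begin{cor}\label{cor2}
Let $K$ be a number field and let $f(t)\in K[t]$ be non-constant. For all but finitely many primes $\mathfrak p$ of $K$, and for every finite extension $k$ of the residue field at $\mathfrak p$,
$$\sum_{x\in k}\exp\big(2\pi i\Tr_{k/\F_p}(f(x))/p\big)=0\iff f\text{ permutes }k.$$
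If infinitely many $\mathfrak p$ admit such a vanishing sum, then $f$ is a composition of linear and Dickson polynomials.
\end{cor}

For many fields, the dependence on $m$ can be removed.

\begin{theorem}\label{thm2}
There is a constant $C(r)$ with the following property. Let $p>C(r)$ and $q=p^m$. Assume that $p\equiv\pm1 \bmod N$ for every divisor $N$ of $r$ with $q\equiv\pm1\bmod N$. Then a polynomial $f(t)\in\F_q[t]$ of degree $r$ satisfies $S_q(f)=0$ if and only if it permutes $\F_q$.
\end{theorem}

The assumption holds if $(m,\varphi(r))=1$, and also if $p\equiv\pm1\bmod r$. Theorem \ref{thm} covers the finitely many primes $m$ dividing $\varphi(r)$. Hence Conjecture \ref{con} is true for all fields of prime degree over $\F_p$.

\begin{remark}
We do not prove Conjecture \ref{con} in full. The constant in Theorem \ref{thm} depends on $m$, and it comes from a compactness argument, so it is not explicit. Section \ref{further} describes the case left open.
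\end{remark}

The $p$-adic arguments in \cite{SZ, Wa2, SX} isolate a single term of least valuation. When $f(t)=g(D_n(t,a))$, several Frobenius eigenvalues can have the least valuation, and their $e$-th powers can cancel to arbitrarily high order (Example \ref{ex}). Our main idea is to expand these eigenvalues in a uniformizer of $\Q_p(\zeta_p)$ and let $p$ tend to infinity. The expansions converge to products of formal exponential periods, and $e$ becomes a complex exponent. A vanishing sum then gives a linear relation among complex powers, or among logarithms, of such products. We exclude these relations by differential Galois theory. Expansions in a uniformizer were used earlier to separate Kloosterman sums in \cite{Wa0}.

\section{Monodromy of symmetric Laurent polynomials}

Call $G(u)=\sum_{|k|\leq d}G_ku^k$ \emph{admissible of degree $d$} if $G_d\neq0$, $G_0=0$, $G_{-k}=G_k$, and the exponents occurring in $G$ have greatest common divisor $1$. A \emph{pair} $(G,\nu)$ consists of an admissible $G$ and a rational number $0<\nu<1/2$ with odd denominator. The pairs $(G(u),\nu)$ and $(G(\pm u),\nu)$ are called \emph{equivalent}.

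To a pair over $\C$ we attach the differential module over $\C(z)$
\begin{equation}\label{V}
V(G,\nu):=u^\nu\C(z)[u^{\pm1}]\big/\big(u\partial_u+zuG'(u)\big)u^\nu\C(z)[u^{\pm1}],\qquad \nabla=\partial_z+G.
\end{equation}
It has rank $2d$, and it is the Fourier transform of the direct image of $u^\nu$ under $G$. The substitution $u\mapsto1/u$ shows that replacing $\nu$ by $-\nu$ gives an isomorphic module. This section proves

\begin{proposition}\label{gal}
Let $(G_i,\nu_i)$ be finitely many inequivalent pairs over $\C$ of the same degree $d$, and put $V_i=V(G_i,\nu_i)$. The differential Galois group of $\bigoplus V_i$ is reductive. Under its derived Lie algebra $\fg$, the $V_i$ give irreducible and pairwise non-isomorphic representations. If every $\nu_i$ has denominator at least $5$, then their highest weights are fundamental.
\end{proposition}

We begin with a criterion for a highest weight to be fundamental. Its first step is modeled on Serre's treatment of representations with two Hodge--Tate weights \cite{Se}.

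\begin{lemma}\label{lie}
Let $n\geq5$ be odd, let $b=nd$, and let $V$ have a basis indexed by
$$T=T^+\cup T^-,\qquad T^{\pm}=\{k\in\Z/b\mid k\equiv\pm1\bmod n\}.$$
For $a\in(\Z/b)^*$, let $h_a$ be the diagonal operator whose $k$-th entry is the least positive residue of $ak$ modulo $b$. Let $\fg\subseteq\mathfrak{sl}(V)$ be semi-simple and irreducible, with $h_a\in\fg+\C$ for all $a$. Then either $\fg$ is simple and the highest weight of $V$ is fundamental, or $d=2$ and $V$ is self-dual.
\end{lemma}

\begin{proof}
The eigenvalues of $h_1$ are distinct. Hence the diagonal elements of $\fg$ form a Cartan subalgebra, and $T$ indexes the weights of $V$. Write $V$ as a tensor product of irreducible representations of the simple factors of $\fg$. The eigenvalues of $h_1$ lie in exactly two classes modulo $n$. Since $n$ is odd, a sum of two subsets of $\Z/n$, each with at least two elements, has at least three elements. Thus there is exactly one tensor factor $V_1$ on which the eigenvalues of $h_1$ are not all congruent modulo $n$.

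The representation $V_1$ is minuscule. Otherwise its highest weight has pairing at least $2$ with the highest coroot. By Weyl conjugation, every short root $\beta$ then has a string of three weights in $V_1$. This forces $\beta(h_1)\equiv0\bmod n$. The short roots generate the root lattice, and we contradict the choice of $V_1$. A minuscule weight is fundamental, so it remains to study $W$, where $V=V_1\otimes W$.

We have $T^\pm=I^\pm\times J$, where $I^+\cup I^-$ and $J$ are the sets of weights of $V_1$ and $W$. Let $\omega:T\to J$ be the projection. Fix a unit $a$, and let $j\equiv a\bmod n$ with $0<j<n$. The eigenvalues of $h_a$ on $T^+$ are $j,j+n,\dots,j+(d-1)n$, and those on $T^-$ are obtained by adding $n-2j$. In the corresponding identity of generating polynomials, cancel the factor belonging to $J$. We find that the eigenvalues on $I^-$ are those on $I^+$ shifted by $n-2j$. Therefore
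$$\omega(k+\delta_a)=\omega(k)\quad (k\in T^+),\qquad \delta_a:=a^{-1}(n-2j)\in\Z/b.$$
The differences $\delta_a-\delta_1$ generate a subgroup $nh\Z/b\Z$ with $h\mid d$. The surjection $\omega:T^+\to J$ is invariant under this subgroup, so $\dim W\leq h$.

For every unit $a$ we have $a(n-2)\equiv n-2j\bmod nh$, where $|n-2j|<n$. Thus every reduced fraction with denominator $b'=nh/(n-2,h)$ is at distance less than $1/h$ from $\Z$. Note that $n\mid b'$. If $b'\neq10$, one of the numerators $(b'-1)/2$, $b'/2-1$, $b'/2-2$ gives a reduced fraction at distance at least $1/3$. If $b'=10$, then $h$ is even and $3/10<1/h$. In both cases $h\leq2$.

Suppose that $\dim W=h=2$. The fibres of $\omega$ in $T^+$ are the classes $1$ and $1+n$ modulo $2n$. Let $\iota$ be the bijection from the first to the second which preserves the weight in $V_1$. It changes $h_a$ by a constant. Comparing least eigenvalues shows that this constant is $\epsilon(a)n$, where $\epsilon(a)=1$ if the least positive residue of $a$ modulo $2n$ is less than $n$, and $\epsilon(a)=-1$ otherwise. The case $a=1$ gives $\iota(k)=k+n$. The general case then gives
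$$a\equiv\epsilon(a)\bmod d.$$
Choose a unit $a\equiv n+2\bmod 2n$. Then $a^2\equiv n+4\bmod 2n$, and $\epsilon(a)=\epsilon(a^2)=-1$ because $n\geq5$. Hence $d=2$. Both $V_1$ and $W$ have dimension two, so $V$ is self-dual.
\end{proof}

The operators $h_a$ will come from Gauss sums at an auxiliary prime $p_0$. Consider pairs of degree $d$ over a finite field of characteristic $p_0>4d+1$, where $p_0-1$ is divisible by $d$ times each denominator. Let $\cL_\nu$ be the Kummer sheaf with local monodromy $\exp(2\pi i\nu)$ at $0$, for a fixed identification of roots of unity. The sheaf $\cF=G_*\cL_\nu$ is a tame middle extension on $\mathbb A^1$ with finite monodromy. Let $\cV(G,\nu)$ be its Fourier transform, restricted to $\Gm$. This sheaf is lisse of rank $2d$, with stalks $H^1_c(\Gm,\cL_\nu\otimes\cL_{\psi(zG)})$. Its geometric dual is $\cV(-G,\nu)$.

\begin{lemma}\label{sheaf}
\begin{enumerate}
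\item If $\cV(G,\nu)\cong\cV(\tilde G,\tilde\nu)\otimes\cL$ geometrically, with $\cL$ lisse of rank one, then $\cL$ is geometrically trivial and the pairs are equivalent.
\item The Lie algebra $\fg_0$ of the geometric monodromy group of $\cV(G,\nu)$ is semi-simple and acts irreducibly.
\item If $n$ is the denominator of $\nu$, then in a suitable basis all the operators $h_a$ of Lemma \ref{lie} lie in the sum of $\fg_0$ and the scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a constant. The dimension of the space of geometric homomorphisms from $\cF$ to $(\tilde G+\gamma)_*\cL_{\tilde\nu}$ is the number of components of the curve $G(u)=\tilde G(\tilde u)+\gamma$ on which $\cL_\nu(u)\cong\cL_{\tilde\nu}(\tilde u)$. Consider the smooth projective model of such a component. Both Laurent polynomials have poles of order $d$ at $0$ and $\infty$. By Abhyankar's lemma, $u$ and $\tilde u$ have order $\pm1$ at each point above $G=\infty$, and they are units elsewhere. Comparing local monodromy, and using $0<\nu,\tilde\nu<1/2$, we see that $\nu=\tilde\nu$ and that $u$ and $\tilde u$ have the same divisor. So $\tilde u=\zeta u$ and $G(u)=\tilde G(\zeta u)+\gamma$. Admissibility gives $\gamma=0$ and $\zeta=\pm1$, with $\zeta=1$ if $\tilde G=G$. In particular $\cF$ is geometrically irreducible, and so is $\cV=\cV(G,\nu)$.

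By Laumon's stationary phase \cite[Sections 2.3--2.5]{La}, the sheaf $\cV$ is tame at $0$ and
$$\cV|_{I_\infty}\cong\bigoplus_{G'(x)=0}\ \bigoplus_{\xi^{\mu_x}=1,\ \xi\neq1}\cL_{\psi(G(x)z)}\otimes\cL_\xi,$$
where $\mu_x$ is the ramification index of $G$ at $x$. Hence the sheaf $\cL$ in (1) is tame at $0$ and has break at most $1$ at $\infty$. It has the form $\cL_{\psi(\gamma z)}\otimes\cL_\theta$.

Let $X$ and $\tilde X$ be the sets of tame characters $\xi$ occurring for the two pairs. Each is a non-empty union of finite groups with the identity removed, and $X=\theta\tilde X$. Taking inverses shows that both sets are stable under $\theta^2$. Since neither contains $1$, neither contains a power of $\theta$. Choose $\xi\in X$ of prime order $l$. Then $\xi\theta^{-1}\in\tilde X$, and its $l$-th power $\theta^{-l}$ must be $1$. If $\theta\neq1$, then $\xi$ is a power of $\theta$, which is impossible. So $\theta=1$. Fourier inversion and the first paragraph now prove (1).

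An irreducible lisse sheaf of rank $R$ on $\Gm$ in characteristic greater than $2R+1$ is Lie-irreducible or Kummer induced \cite[7.2.6]{Ka}. A Kummer induced sheaf is isomorphic to a non-trivial twist of itself, which (1) excludes. Semi-simplicity of $\fg_0$ follows from Grothendieck's global monodromy theorem. This proves (2).

Since $H^*_c(\Gm,\cL_\nu)=0$, the representation of the decomposition group at $0$ on $\cV$ is the local Fourier transform of $\cF$ at $\infty$. The local monodromy of $\cF$ there is the sum of the $2d$ distinct tame characters whose $d$-th power is $\cL_{\pm\nu}$. These are the $\xi^k$, $k\in T$, for a suitable $\xi$ of order $b=nd$. By \cite[2.5.3.1]{La}, over a finite extension, a Frobenius element at $0$ acts diagonally, and its eigenvalues are the Gauss sums of the $\xi^k$ up to roots of unity. As $p_0\equiv1\bmod b$, Stickelberger's theorem shows that the vectors of valuations of these sums at the primes above $p_0$ are proportional to the $h_a$. So each $h_a$ is orthogonal to every multiplicative relation among the eigenvalues. It therefore lies in the Lie algebra of the Zariski closure of the group generated by this Frobenius element, and normalizes $\fg_0$. By (2), the normalizer of $\fg_0$ is the sum of $\fg_0$ and the scalars.
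\end{proof}

\begin{proof}[Proof of Proposition \ref{gal}]
We use Katz's reductive comparison theorem \cite[Theorem 14.10]{Ka}. Consider an $\ell$-adic complex on the affine line over a finitely generated subring $R$ of $\C$, perverse on the fibres. Take the Fourier transform of the regular holonomic module attached to its complex fibre, and suppose that its differential Galois group on $\Gm$ is reductive. Then, at every finite field point of some dense open subset of $\operatorname{Spec}R$, the geometric monodromy group of the $\ell$-adic Fourier transform on $\Gm$ is conjugate to a subgroup of this differential Galois group.

Apply this to $\bigoplus_i (G_i)_*\cL_{\nu_i}[1]$. The attached module is semi-simple, hence so is its Fourier transform, and the differential Galois group is reductive. The open subset has points in every large characteristic. Choose one with $p_0$ as above, at which the pairs remain admissible of degree $d$ and inequivalent.

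Let $\fg_0$ be the Lie algebra of the geometric monodromy group of $\bigoplus\cV(G_i,\nu_i)$. It is semi-simple, so after conjugation it lies in $\fg$. Two Lie-irreducible sheaves which give isomorphic representations of $\fg_0$ differ by a twist of rank one. By Lemma \ref{sheaf}, the $\cV(G_i,\nu_i)$ are thus irreducible and pairwise non-isomorphic under $\fg_0$. They all have dimension $2d$, so they are the restrictions of the $V_i$, in some order. This proves the assertions on irreducibility and isomorphism.

Now apply Lemma \ref{lie} to the image of $\fg$ in each summand. The exceptional case would make $(G_i,\nu_i)$ equivalent to $(-G_i,\nu_i)$ in characteristic $p_0$. For $d=2$ the leading coefficients show that this is false.
\end{proof}

\section{Independence of formal periods}

Let $\Omega$ be the field of formal Puiseux series in $z$ over $\C$. A \emph{period} of a differential module $V$ over $\C(z)$ is an element in the image of a homomorphism of differential modules $V\to\Omega$.

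Let $F(w)\in\C[w^{\pm1}]$ have top degree $r\geq2$, and fix a root $F^{1/r}\in\C((1/w))$. For $\rho\in\frac1r\Z\setminus\Z$ and $\phi\in\C[w^{\pm1}]$, put
\begin{equation}\label{I}
I_\rho(\phi):=\sum_{n\in\rho+\Z}\CT(\phi F^n)\frac{z^n}{\Gamma(n+1)}\in\Omega.
\end{equation}
Here $\CT$ is the constant term in $w$. It vanishes for all sufficiently negative $n$. We need two non-vanishing statements for these series.

\begin{lemma}\label{per1}
Let $F(w)=G(w^N)$, with $G$ admissible and $N$ odd. Let $0<j<N/2$ and $l=\pm j$, and assume that $r\rho+l\equiv0\bmod N$. Then $I_\rho(w^l)$ is a non-zero period of $V(G,j/N)$.
\end{lemma}

\begin{proof}
Since $\CT(w\partial_w(\phi F^n))=0$, we have
$$\partial_zI_\rho(\phi)=I_\rho(F\phi),\qquad I_\rho(w\phi')+zI_\rho(wF'\phi)=0.$$
With $u=w^N$, the map $I_\rho$ thus defines a homomorphism $V(G,l/N)\to\Omega$. It is non-zero on $w^{-r\rho}$. By Proposition \ref{gal} the module is irreducible, so the map is injective. Finally, $w^l$ is non-zero in the quotient (\ref{V}), because the highest and lowest exponents of $u$ in a non-zero relation differ by at least $2d$.
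\end{proof}

Call a polynomial of degree $r$ \emph{centered} if it has no term of degree $r-1$. The link between the next lemma and linear relations among inverse branches is taken from \cite{Wa2}, where the doubly transitive case is treated. Schur rings were applied to such relations by Pakovich--Muzychuk \cite{PM}.

\begin{lemma}\label{per2}
Let $F\in\C[w]$ be centered of degree $r\geq2$, and not of the form $g(D_n(w,a))$ with $n$ prime. If $r\rho$ is prime to $r$, then $I_\rho(w)\neq0$.
\end{lemma}

\begin{proof}
Put $y=F^{1/r}$ and write $w=\sum_{i\leq1}b_iy^i$, with $b_1\neq0$. Invariance of the residue gives $\CT(wF^n)=ib_i$ for $i=-rn$. It is therefore enough to show that every unit class modulo $r$ contains an $i$ with $b_i\neq0$.

Let $\zeta$ be a primitive $r$-th root of unity. The roots of $F(X)=y^r$ are $w_j=\sum_ib_i\zeta^{ij}y^i$, $j\in\Z/r$. The class $k$ contains an $i$ with $b_i\neq0$ if and only if $\sum_j\zeta^{-kj}w_j\neq0$. The monodromy group of $F$ acts on $\Z/r$ and contains the translations. Each irreducible constituent of its permutation module is therefore spanned by the vectors $(\zeta^{-kj})_j$, with $k$ in some subset of $\Z/r$. Let $Y$ be the subset containing $1$. The equivariant map $(c_j)\mapsto\sum c_jw_j$ is non-zero on the constituent belonging to $Y$, hence injective on it. It remains to prove that $Y$ contains all units.

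The orbits of the stabilizer of $0$ form a Schur ring $\mathcal A$ over $\Z/r$, and the subsets just defined are the basic sets of the dual Schur ring. Let $L=\{k\mid Y+k=Y\}$. The quotient of the dual by $L$ has trivial radical, meaning that the basic set of a generator is fixed by no non-zero translation. By the theorem of Leung--Man, in the form given in \cite[Section 4]{EP}, such a Schur ring over a cyclic group is a tensor product of Schur rings of rank two and one normal cyclotomic Schur ring. Here rank two means that the non-zero elements form one basic set. Cyclotomic means that the basic sets are the orbits of a group of units, and normal means that the translations are normal in the automorphism group.

Suppose that the normal factor is defined over $\Z/n_0$ with $n_0>1$. A cyclotomic Schur ring is isomorphic to its dual. By duality, the subgroup of order $n_0$ is thus a block for the monodromy group, and the restriction of $\mathcal A$ to it is normal. The group induced on this block consists of affine maps. So for a prime $n\mid n_0$, the subgroup of order $n$ is also a block, with solvable induced group. It corresponds to a right composition factor of $F$ of prime degree with solvable monodromy. Such a factor is a Dickson polynomial up to linear changes \cite{Fr, Mu}. Since $F$ is centered, $F=g(D_n(w,a))$, contrary to assumption.

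Thus only factors of rank two occur. Then $Y/L$ is the product of their sets of non-zero elements, and $Y$ contains every unit.
\end{proof}

The next result will exclude cancellation between different eigenvalues. For $B\in1+z\C[[z]]$ and $c\in\C$, put $B^c=\exp(c\log B)$.

\begin{proposition}\label{ind}
Let $(G_i,\nu_i)$, $1\leq i\leq k$, be inequivalent pairs over $\C$ of the same degree, with denominators at least $5$. Let $B_i\in1+z\C[[z]]$ be a rational power of $z$ times a period of $V(G_i,\nu_i)$.
\begin{enumerate}
\item The series $B^c:=B_1^{c_1}\cdots B_k^{c_k}$, $c\in\C^k$, are linearly independent over $\C(z)$.
\item If $c\in\C^k$ and $\sum_i c_iB_i'/B_i\in\C(z)$, then $c=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K\subset\Omega$ be the algebraic closure of $\C(z)$. Inside a Picard--Vessiot extension of $\Omega$, form the Picard--Vessiot ring $R$ of $\bigoplus V(G_i,\nu_i)$ over $K$. It contains the $B_i$. Let $L$ be its fraction field. Its Galois group $H$ is the identity component of the group in Proposition \ref{gal}. The ring $R$ has no non-zero proper differential ideal, and $R\cong K\otimes\C[H]$ equivariantly \cite[Chapter 1]{PS}. In particular $R$ is a normal domain. Its units are scalar multiples of characters of $H$, so they are fixed by the derived group $H'$.

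Each $B_i$ lies in an irreducible representation of $H'$ inside $R$. By Proposition \ref{gal}, the highest weights $\lambda_i$ are distinct fundamental weights, hence linearly independent. After a generic conjugation of the maximal torus and Borel subgroup, each $B_i$ has a non-zero component of weight $\lambda_i$. Choose a real linear form $\beta$ on the weights, positive on the positive roots, such that the $\beta(\lambda_i)$ are linearly independent over $\Q$. For $0\neq x\in R$, let $\deg x$ be the maximum of $\beta$ on the weights occurring in $x$. As $R$ is a domain, $\deg(xy)=\deg x+\deg y$. Units have degree $0$, and distinct monomials in the $B_i$ have distinct degrees.

It follows that the $B_i$ are algebraically independent over $K$, and that $B^c$ is not a unit of $R$ for $0\neq c\in\Z^k$. Hence the divisors $\operatorname{div}B_i$ on $\operatorname{Spec}R$ are linearly independent over $\Z$, and so over $\C$.

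Let $\mathfrak P$ be a prime of height one in $R$. It is not a differential ideal, so some $x\in\mathfrak P$ has $x'\notin\mathfrak P$. This $x$ is a uniformizer at $\mathfrak P$, and
$$y'/y\equiv\operatorname{ord}_{\mathfrak P}(y)\,x'/x \bmod R_{\mathfrak P}\qquad(y\in L^*).$$
Under the hypothesis of (2) we obtain $\sum c_i\operatorname{div}B_i=0$, which proves (2). In the same way, if $B^c\in L$, then $\sum c_i\operatorname{div}B_i=\operatorname{div}B^c$, and hence $c\in\Q^k$.

All the $B^c$ have logarithmic derivatives in $L$. Such elements are linearly independent over $L$ as soon as no two are proportional over $L$, as one sees by differentiating a shortest relation. A relation in (1) therefore splits into relations in each of which the vectors $c$ are congruent modulo $\Q^k$. These are trivial, since the $B_i$ are algebraically independent.
\end{proof}

\section{Dwork coefficients in large characteristic}

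Let $p$ be odd, let $W$ be the ring of Witt vectors of $\bar\F_p$, and write $\hat x$ for the Teichm\"uller lift of $x$. Let ${\rm AH}(X)=\exp(\sum_{i\geq0}X^{p^i}/p^i)\in\Z_p[[X]]$. Choose the zero $\pi$ of $\sum X^{p^i}/p^i$ with ${\rm AH}(\pi)=\zeta_p$. It is a uniformizer of $\cO=W[\zeta_p]$, and $\pi^{p-1}/p\equiv-1\bmod p$. We normalize the valuation by $v(\pi)=1$, so $v(p)=p-1$. The symbol $O(\pi^a)$ denotes a quantity of valuation at least $a$. Dwork's splitting formula \cite{Dw} is
\begin{equation}\label{split}
\zeta_p^{\Tr_{\F_{p^n}/\F_p}(x)}=\prod_{i=0}^{n-1}{\rm AH}(\pi\hat x^{p^i}),\qquad x\in\F_{p^n}.
\end{equation}
For $F=\sum_{|k|\leq r}F_kw^k$ over $\bar\F_p$ with $F_r\neq0$, put
$$\Theta_F(w):=\prod_k{\rm AH}(\pi\hat F_kw^k)=\sum_{h\in\Z}\theta_h(F)w^h.$$
Expanding the product gives
\begin{equation}\label{theta}
\theta_h(F)=\sum_{n\geq|h|/r}c_{n,h}\pi^n,\quad c_{n,h}\in W,\qquad c_{n,h}\equiv\frac{[w^h]F^n}{n!}\bmod p\quad(n<p).
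\end{equation}
Write $F^{(i)}$ for the result of raising the coefficients of $F$ to the power $p^i$. The Frobenius automorphism of $\cO$ fixing $\pi$ shows that $v(\theta_h(F^{(i)}))$ is independent of $i$.

From now on, $p$ runs through a sequence of primes tending to infinity, on which we fix a non-principal ultrafilter. All objects may depend on $p$, and all statements are made on a set in the ultrafilter. In particular, data with boundedly many possible values are constant. The ultraproduct of the fields $\bar\F_p$ is algebraically closed, has characteristic zero, and has the cardinality of the continuum. We identify it with $\C$.

Sending $\pi$ to $z$ identifies $\cO/p\cO$ with $\bar\F_p[z]/(z^{p-1})$. Passing to the ultraproduct in each coefficient defines a ring homomorphism
$$\lim:\ \prod_p\cO\longrightarrow\C[[z]].$$
We have $\lim x\neq0$ if and only if $v(x)$ is bounded, and then $v(x)$ is the order of $\lim x$. Elements of $W$ have constant limits, and units of $W$ have non-zero limits. Laurent polynomials of bounded degree over $\bar\F_p$ also have limits, and these inherit their first order properties.

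\begin{lemma}\label{lim}
Fix integers $0<k<r$ and $l$. There is a rational number $\rho\equiv-pk/r\bmod\Z$ such that
$$\theta_{pk-l}(F)=\pi^{n_0}y,\qquad n_0=\lceil(pk-l)/r\rceil,\qquad y\in\cO,\qquad \lim y\in\C^*z^{-\rho}I_\rho(w^l),$$
where $I_\rho$ is formed with $\lim F$. In particular, if $I_\rho(w^l)\neq0$, then $v(\theta_{pk-l}(F))=pk/r+O(1)$.
\end{lemma}

\begin{proof}
The integer $c=rn_0-(pk-l)$ lies in $[0,r)$, so it is constant. Put $\rho=(c-l)/r$. Then $\lim n_0=\rho$. Write $F=F_rw^rH(1/w)$, where $H(X)$ is a polynomial with $H(0)=1$. For fixed $i\geq0$, we have $n_0+i<p$ and
$$\frac{[w^{pk-l}]F^{n_0+i}}{(n_0+i)!}=\frac{F_r^{n_0}}{n_0!}\cdot\frac{F_r^i\,[X^{c+ri}]H(X)^{n_0+i}}{(n_0+1)\cdots(n_0+i)}.$$
The first factor is non-zero and independent of $i$. The second is a fixed rational function of $n_0$ and the coefficients of $F$, so its limit is obtained by replacing $n_0$ with $\rho$. Up to a non-zero factor independent of $i$, the result is the coefficient of $z^{\rho+i}$ in $I_\rho(w^l)$. For $i<0$ that coefficient is zero, since $c+ri<0$. Now apply (\ref{theta}).
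\end{proof}

The following lemma makes the argument uniform in the extension degree.

\begin{lemma}\label{pow}
Let $U\in1+\pi\cO$ have limit $P$, and let $E\geq1$ be an integer depending arbitrarily on $p$.
\begin{enumerate}
\item We have $\lim U^E=P^{\lim E}$.
\item If $p\mid E$, then $(U^E-1)/E$ lies in $\cO$ and has limit in $\log P+\C z$.
\item If $p\mid E$ and $i>0$ is divisible by the $p$-part of $E$, then $\pi^i/E$ lies in $\cO$ and has limit in $\C z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The binomial theorem gives (1). For (2), put $U=1+\pi y$. Then
$$\frac{U^E-1}{E}=\sum_{i\geq1}\binom{E-1}{i-1}\frac{(\pi y)^i}{i}.$$
For $i<p$ the binomial coefficient is $(-1)^{i-1}$ modulo $p$, and these terms give $\log P$. The terms with $i>p$ have valuation at least $i-v(i)>p$. The term $i=p$ has limit in $\C z$, because $\lim\pi^p/p=-z$ and $y^p$ is congruent modulo $p$ to an element of $W$. In (3), either $i=p$, and we use $\lim\pi^p/p=-z$, or $i-v(E)\geq i-v(i)>p$.
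\end{proof}

We shall meet matrices $A=(A_{kl})_{k,l\geq1}$ over $\cO$ with $v(A_{kl})\geq(pk-l)/r$. We \emph{normalize} them by multiplying $A_{kl}$ by $\pi^{\lfloor pl/2r\rfloor-\lfloor pk/2r\rfloor}$. This is a diagonal conjugation, so it does not change traces of products. The normalized entries satisfy
\begin{equation}\label{norm}
v(A_{kl})\geq\frac{(p-2)(k+l)}{2r}-1.
\end{equation}
For fixed $k,l$, an entry of valuation $pk/r+O(1)$ acquires the valuation $p(k+l)/2r+O(1)$.

\section{Proof of Theorems \ref{thm} and \ref{thm2}}

Suppose that one of the theorems is false, and take the least degree $r$ for which it fails. Then $r\geq2$. There is a sequence of counterexamples with $p\to\infty$, in each of which $S_Q(f)=0$ although $f$ does not permute $\F_Q$. Here $Q=q^e$. For Theorem \ref{thm} the integer $m$ is fixed, and for Theorem \ref{thm2} we have $e=1$.

After scaling $f$ and translating $t$, we may assume that $\psi(x)=\zeta_p^{\Tr_{\F_q/\F_p}(x)}$ and that $f$ is centered. We may also add any element of $\F_q$ to $f$. If $f=g\circ h$ over $\F_q$, where $\deg h>1$ and $h$ permutes $\F_Q$, then the polynomials $g$ are counterexamples of smaller degree. Thus
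\begin{equation}\label{min}
\text{no right factor of $f$ over $\F_q$ of degree greater than $1$ permutes }\F_Q.
\end{equation}

\subsection{Polynomials with a power as right factor}\label{s1}
Suppose that $f=g(t^n)$ with $n$ prime. By (\ref{min}), $n\mid Q-1$. As in \cite[Lemma 2.2]{Wa2}, summing over the orbits of the $n$-th roots of unity shows that $S_Q(f)$ is congruent to a root of unity modulo $n$. So it is not zero. We exclude this case from now on.

\subsection{Polynomials with no Dickson right factor}\label{s2}
Suppose that $f$ is not of the form $g(D_n(t,a))$ over $\bar\F_p$ with $n$ prime. The same then holds for $\lim f$ over $\C$. Assume that $f(0)=0$, and put $A^{(i)}=(\theta_{pk-l}(f^{(i)}))_{k,l\geq1}$. Summing (\ref{split}) over Teichm\"uller points gives Dwork's trace formula
$$S_Q(f)=Q+(Q-1)\Tr\big(A^{(me-1)}\cdots A^{(0)}\big).$$
By Lemmas \ref{per2} and \ref{lim}, $v(A^{(i)}_{11})=p/r+O(1)$. By (\ref{norm}), every other normalized entry has valuation at least $3p/2r-O(1)$. The trace therefore has valuation $me(p/r+O(1))$, which is less than $v(Q)=me(p-1)$. So $S_Q(f)\neq0$.

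\subsection{A trace formula for Dickson right factors}
We are left with $f=g(D_n(t,a))$, where $n$ is an odd prime and $a\neq0$. The coefficient of $t^{r-2}$ shows that $a\in\F_q$, and then $g\in\F_q[t]$. By (\ref{min}),
\begin{equation}\label{pm}
Q\equiv\pm1\bmod n.
\end{equation}
Choose $c\in\F_{q^2}$ with $c^2=a$, and put $F(w)=f(c(w+1/w))$. Then $F^{(m)}(w)=F(\pm w)$. The constant term of $F$ thus lies in $\F_q$, and we may assume that it is zero.

Let $N$ be the greatest common divisor of the exponents in $F$. It is a multiple of $n$. It is odd, since $f$ is not even by Section \ref{s1}. So $F(w)=G(w^N)$ with $G$ admissible, and $\lim G$ is admissible too. Let $s$ be the least positive integer such that
$$F^{(s)}(w)=F(\delta w)\quad\text{for some }\delta=\pm1.$$
Then $s\mid m$. Write $Q=p^{sE}$ and $\varepsilon=\delta^E$. Since $F$ is not even, $c^Q=\varepsilon c$. Define
$$A^{(i)}=\big(\theta_{pk-l}(F^{(i)})-\theta_{pk+l}(F^{(i)})\big)_{k,l\geq1},\qquad \Delta=\operatorname{diag}(\delta^k),\qquad \Psi=\Delta A^{(s-1)}\cdots A^{(0)}.$$

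\begin{lemma}\label{trace}
We have $S_Q(f)\equiv-\Tr(\Psi^E)\bmod Q$.
\end{lemma}

\begin{proof}
The element $x=c(w+1/w)$ lies in $\F_Q$ if and only if $w^{Q-1}=\varepsilon$ or $w^{Q+1}=\varepsilon$. Summing over the solutions of both equations counts each $x\in\F_Q$ twice. Put
$$\Theta(w)=\prod_{i=0}^{sE-1}\Theta_{F^{(i)}}(w^{p^i})=\sum_h\Theta_hw^h,\qquad \Theta_{-h}=\Theta_h.$$
Each solution $w$ lies in $\F_{Q^2}$. Apply (\ref{split}) over $\F_{Q^2}$ to the monomials of $F(w)$. The last $sE$ factors repeat the first $sE$, because $\varepsilon w^Q=w^{\pm1}$ and $F$ is symmetric. Hence $\Theta(\hat w)^2=\psi(\Tr_ef(x))^2$. Both $\Theta(\hat w)$ and $\psi(\Tr_ef(x))$ are $1$ modulo $\pi$, so they are equal. It follows that
$$2S_Q(f)=(Q-1)\sum_{k\in\Z}\varepsilon^k\Theta_{Qk-k}+(Q+1)\sum_{k\in\Z}\varepsilon^k\Theta_{Qk+k},$$
and therefore
$$S_Q(f)\equiv-\sum_{k\geq1}\varepsilon^k(\Theta_{Qk-k}-\Theta_{Qk+k})\bmod Q.$$
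In the basis $w^k-w^{-k}$, the matrix $A^{(i)}$ represents multiplication by $\Theta_{F^{(i)}}$ followed by $\sum a_hw^h\mapsto\sum a_{ph}w^h$. The last sum is thus the trace of $\Delta^EA^{(sE-1)}\cdots A^{(0)}$. This product equals $\Psi^E$, since $A^{(i+s)}=\Delta A^{(i)}\Delta$.
\end{proof}

\subsection{The dominant eigenvalues}
For $0\leq j<N/2$, let $\mathcal B_j$ be the set of indices $k\geq1$ with $k\equiv\pm j\bmod N$. Define a permutation $\tau$ of these integers $j$ by $p\,\tau(j)\equiv\pm j\bmod N$. Since $\theta_h(F^{(i)})=0$ unless $N\mid h$, the matrix $A^{(i)}$ maps the block $\mathcal B_j$ to $\mathcal B_{\tau(j)}$.

Let $j\neq0$. The least index in $\mathcal B_j$ is $j$. The corner entry of the block is
$$a_{i,j}:=A^{(i)}_{\tau(j),j}=\pm\theta_{p\tau(j)-l}(F^{(i)}),$$
where $l=\pm j$ is determined by $p\tau(j)\equiv l\bmod N$. Lemmas \ref{per1} and \ref{lim} give $v(a_{i,j})=p\tau(j)/r+O(1)$, uniformly in $i$. By (\ref{norm}), the normalized block is its corner entry times $\mathbf e+O(\pi^{p/3r})$. Here $\mathbf e$ has $1$ in the corner and $0$ elsewhere.

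Let $o\neq\{0\}$ be a cycle of $\tau^s$. On a block $\mathcal B_j$ with $j\in o$, the normalized matrix $\Psi^{|o|}$ equals
\begin{equation}\label{Pi}
\Pi_o\big(\mathbf e+O(\pi^{p/3r})\big),\qquad \Pi_o=\pm\prod_{j\in o}\prod_{i=0}^{s-1}a_{i,\tau^i(j)}.
\end{equation}
By Hensel's lemma, this completely continuous operator has an eigenline with eigenvalue $\alpha_o=\Pi_o(1+O(\pi^{p/3r}))$ in $\cO$, and an invariant complement on which it is $\Pi_o\cdot O(\pi^{p/3r})$. If $\mu_o$ denotes the mean of the integers in the $\tau$-orbit containing $o$, then
\begin{equation}\label{slope}
v(\alpha_o)=s|o|\big(p\mu_o/r+O(1)\big).
\end{equation}

Call $o$ \emph{active} if $|o|$ divides $E$, that is, if $Qj\equiv\pm j\bmod N$ for $j\in o$. By (\ref{pm}), the cycle of $N/n$ is active. Inactive cycles contribute nothing to $\Tr(\Psi^E)$. The $|o|$ blocks of an active cycle contribute equally, by cyclic invariance of the trace.

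Let $\mathcal D$ be the set of active cycles for which $\mu_o$ is least. Put $E_o=E/|o|$ and $\lambda=\min_{o\in\mathcal D}E_ov(\alpha_o)$. We claim that, for some constant $\kappa>0$,
\begin{equation}\label{main}
-S_Q(f)=\sum_{o\in\mathcal D}|o|\,\alpha_o^{E_o}+O(\pi^{\lambda+\kappa pE}).
\end{equation}
Indeed, the complements of the eigenlines gain a valuation of at least $E_op/3r$. The active cycles outside $\mathcal D$ are covered by (\ref{slope}), since the $\mu_o$ lie in a fixed finite set. Finally, both $Q$ and the trace on $\mathcal B_0$ have valuation at least $sE(pN/r-O(1))$ by (\ref{norm}), whereas $\mu_o<N/2$. Lemma \ref{trace} now gives (\ref{main}).

If $\mathcal D$ has one element, then (\ref{main}) shows that $S_Q(f)\neq0$. Under the assumption of Theorem \ref{thm2}, the congruence $Qj\equiv\pm j\bmod N$ implies $\tau(j)=j$. Each active cycle is then a single $j$, with $\mu_o=j$, and $\mathcal D$ has one element. This proves Theorem \ref{thm2}.

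\subsection{Excluding cancellation}
We finish the proof of Theorem \ref{thm}. Now $m$ is fixed, so $s$ is constant. We may assume that $|\mathcal D|\geq2$.

First, the cycle $\{N/3\}$, if it exists, is not in $\mathcal D$. Indeed, some active $j$ has order $N'\geq5$ in $\Z/N$. All the integers $iN/N'$ with $1\leq i\leq(N'-1)/2$ are then active. They form a union of $\tau$-orbits, with mean
$$\frac{N(N'+1)}{4N'}\leq\frac{3N}{10}<\frac N3.$$
Thus $j/N$ has denominator at least $5$ for every $j$ in a cycle of $\mathcal D$.

By Lemmas \ref{per1} and \ref{lim}, the unit $a_{i,j}/\pi^{v(a_{i,j})}$ tends to a constant multiple of a series $B_{i,j}\in1+z\C[[z]]$. This series is a rational power of $z$ times a period of $V(\lim G^{(i)},j/N)$. By the minimality of $s$, the pairs
$$(\lim G^{(i)},\,j/N),\qquad 0\leq i<s,\quad 0<j<N/2,$$
are inequivalent. Write $\alpha_o=\omega_o\pi^{v(\alpha_o)}U_o$, where $\omega_o$ is a Teichm\"uller unit and $U_o\in1+\pi\cO$. By (\ref{Pi}),
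$$P_o:=\lim U_o=\prod_{j\in o}\prod_{i=0}^{s-1}B_{i,\tau^i(j)}.$$
Different cycles involve disjoint sets of the $B_{i,j}$, and Proposition \ref{ind} applies to all those which occur for $o\in\mathcal D$.

Since $S_Q(f)=0$, division of (\ref{main}) by $\pi^\lambda$ gives
\begin{equation}\label{rel}
\sum_{o\in\mathcal D}x_oU_o^{E_o}=O(\pi^{\kappa pE}),\qquad x_o=|o|\,\omega_o^{E_o}\pi^{i_o},\qquad i_o=E_ov(\alpha_o)-\lambda.
\end{equation}
The $i_o$ are non-negative integers, and at least one of them is zero.

Suppose first that $p\nmid E$. Then $\eta=\lim E$ is a non-zero complex number. By Lemma \ref{pow}(1),
$$\sum_{o\in\mathcal D}(\lim x_o)P_o^{\eta/|o|}=0.$$
The coefficients lie in $\C[z]$ and are not all zero. The exponent vectors of the $P_o^{\eta/|o|}$ are distinct. This contradicts Proposition \ref{ind}(1).

Suppose finally that $p\mid E$. As $|o|<p$, every $E_o$ and every $i_o$ is divisible by the $p$-part of $E$. Divide (\ref{rel}) by $E$ and use $v(E)\leq E$. We obtain
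$$\frac1E\sum_{i_o=0}x_o+\sum_{i_o>0}\frac{x_o}{E}+\sum_{o\in\mathcal D}\frac{x_o}{|o|}\cdot\frac{U_o^{E_o}-1}{E_o}=O(\pi^{(\kappa p-1)E}).$$
The second and third terms lie in $\cO$ by Lemma \ref{pow}, so the first does too. The first term also lies in $W[1/p]$. It therefore lies in $W$ and has a constant limit. Moreover $\lim x_o=0$ if $i_o>0$, since then $i_o\geq p$. Parts (2) and (3) of Lemma \ref{pow} now give
$$\sum_{i_o=0}\big(\lim\omega_o^{E_o}\big)\log P_o\in\C+\C z.$$
The sum is non-empty and its coefficients are non-zero. Its derivative contradicts Proposition \ref{ind}(2). Theorem \ref{thm} is proved. \qed

\section{Further questions}\label{further}

The bound on $m$ was used only when $\mathcal D$ has more than one element. This situation does occur, and the dominant terms can nearly cancel.

\begin{example}\label{ex}
Let $p\equiv7\bmod20$ be large, and let $q=p^4$, so that $5\mid q-1$. Choose $\gamma\in\F_q^*$ such that $\gamma^{(p^2+1)(p-1)}$ has order $4$, and take $f=\gamma D_5(t,1)$. Here $N=5$, $G=\gamma(u+1/u)$, and $\tau$ exchanges $1$ and $2$. Put $k=(p-2)/5$ and $k'=(2p+1)/5$. Let $\beta_1,\beta_2$ be the dominant eigenvalues of $A^{(3)}\cdots A^{(0)}$ on $\mathcal B_1$ and $\mathcal B_2$. By (\ref{theta}), their leading terms are
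$$\frac{\pi^{2(k+k')}}{(k!\,k'!)^2}\,\hat\gamma^{(p^2+1)(k'+pk)}\qquad\text{and}\qquad\frac{\pi^{2(k+k')}}{(k!\,k'!)^2}\,\hat\gamma^{(p^2+1)(k+pk')}.$$
Since $k'-k\equiv2\bmod4$, we have $\beta_2/\beta_1\equiv-1\bmod\pi$. As $e$ runs through the powers of $p$, the ratio $(\beta_2/\beta_1)^e$ tends to $-1$, and $v(S_{q^e}(f))-e\,v(\beta_1)$ tends to infinity. By Theorem \ref{thm}, none of these sums is zero.
\end{example}

The same family contains the simplest case of Conjecture \ref{con} that we cannot treat. Let $p\equiv\pm2\bmod5$ and $q\equiv1\bmod5$. For a character $\chi$ of $\F_q^*$ of order $5$ and the standard character $\psi$, put
$$K(\gamma)=\sum_{u\in\F_q^*}\chi(u)\psi(\gamma(u+1/u)).$$
Summing over $w^{q-1}=1$ and $w^{q+1}=1$ as in Lemma \ref{trace} gives $S_q(\gamma D_5(t,1))=K(\gamma)+K(\gamma^p)$.

\begin{problem}
Prove that $K(\gamma^p)\neq-K(\gamma)$ for all $\gamma\in\F_q^*$ and all such $q$, once $p$ exceeds an absolute constant.
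\end{problem}

When the degree of $\gamma$ is unbounded, so is the number of factors in each $P_o$, and our passage to the limit no longer applies. An intermediate step would be to match the range $p>r^{4m}$ which \cite{Wa2} reaches for $e=1$.

\begin{problem}
Show that one can take $C(r,m)=C(r)^m$ in Theorem \ref{thm}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ba} F. Baccetti, The Skolem problem in arbitrary order and positivity for simple recurrences, arXiv:2612.33319.

\bibitem{Dw} B. Dwork, On the zeta function of a hypersurface, \emph{Publ. Math. IH\'ES}, 12 (1962), 5--68.

\bibitem{EP} S. Evdokimov and I. Ponomarenko, Schurity of S-rings over a cyclic group and generalized wreath product of permutation groups, \emph{St. Petersburg Math. J.}, 24 (2013), 431--460.

\bibitem{Fr} M. Fried, On a conjecture of Schur, \emph{Michigan Math. J.}, 17 (1970), 41--55.

\bibitem{Ka} N. Katz, Exponential Sums and Differential Equations, \emph{Annals of Math. Studies}, Vol. 124, Princeton University Press, 1990.

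\bibitem{Kay} N. Kayal, Recognizing permutation functions in polynomial time, \emph{Electronic Colloquium on Computational Complexity}, Report No. 8, 2005.

\bibitem{Kr} A. Kravatskiy, Decidability of the Skolem problem from Vojta's conjecture, arXiv:2612.25347.

\bibitem{La} G. Laumon, Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil, \emph{Publ. Math. IH\'ES}, 65 (1987), 131--210.

\bibitem{Mu} P. M\"uller, A Weil-bound free proof of Schur's conjecture, \emph{Finite Fields Appl.}, 3 (1997), 25--32.

\bibitem{PM} F. Pakovich and M. Muzychuk, Solution of the polynomial moment problem, \emph{Proc. London Math. Soc.}, 99 (2009), 633--657.

\bibitem{PS} M. van der Put and M. Singer, Galois Theory of Linear Differential Equations, \emph{Grundlehren Math. Wiss.}, Vol. 328, Springer, 2003.

\bibitem{SZ} J. Scholten and H. J. Zhu, Slope estimates of Artin--Schreier curves, \emph{Compositio Math.}, 137 (2003), 275--292.

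\bibitem{Se} J.-P. Serre, Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate, \emph{Ast\'erisque}, 65 (1979), 155--188.

\bibitem{SX} X. Song and W. Xiong, Wan's conjectures on non-exceptional polynomials and non-permutation polynomials, arXiv:2612.20835.

\bibitem{Wa0} D. Wan, Minimal polynomials and distinctness of Kloosterman sums, \emph{Finite Fields Appl.}, 1 (1995), 189--203.

\bibitem{Wa1} D. Wan, Higher Kloosterman sums in finite semi-simple algebras, arXiv:2611.37138.

\bibitem{Wa2} D. Wan, Nonvanishing of polynomial exponential sums over finite fields, arXiv:2612.14141.

\bibitem{Zi} M. Zieve, Exceptional polynomials, Section 8.4 in \emph{Handbook of Finite Fields}, CRC Press, 2013.

\end{thebibliography}
\end{document}
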